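\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Scattering maps of conformally symplectic systems]
{A short proof of the symplectic properties of scattering maps
for conformally symplectic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a diffeomorphism with $f^*\omega=\eta\,\omega$. Gidea, de la Llave
and M-Seara proved that, under two inequalities between $\eta$ and the
hyperbolicity rates, the scattering maps of a normally hyperbolic invariant
manifold (NHIM) of $f$ are symplectic, and are exact whenever $\omega$ is.

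We give a short proof of their theorem in full generality. It rests on one
fact: a curve in the stable manifold is joined to its projection on the NHIM
by strips of arbitrarily small symplectic area. The strips come from short
geodesics of the ambient manifold. As a result, we need no derivative estimates
along the strong stable leaves, no vanishing lemma on the stable manifold, and
no inclination lemma.

We also prove the pairing rules for the rates of a symplectic NHIM when
$\omega$ is uniformly non-degenerate, and show that they can fail otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
We consider homoclinic excursions to a normally hyperbolic invariant manifold
(NHIM) $\Lambda$ of a conformally symplectic diffeomorphism $f$, that is, one
satisfying
\[
f^*\omega=\eta\,\omega
\]
for a symplectic form $\omega$ and a constant $\eta>0$. Such maps describe, for
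instance, mechanical systems with linear friction; see \cite{Arn26} for a
survey.

Each point $y$ of the stable manifold $W^s_\Lambda$ is asymptotic in the future
to a point $\Omega_+(y)\in\Lambda$. Each point of $W^u_\Lambda$ is asymptotic in
the past to a point $\Omega_-(y)\in\Lambda$. The scattering map $S$ of
\cite{DLS00} sends $\Omega_-(y)$ to $\Omega_+(y)$, as $y$ ranges over a manifold
$\Gamma$ of homoclinic points.

The central theorem of \cite{GLS25} is the following.

\medskip
\emph{The scattering map preserves $\omega$, although $f$ need not. It is exact
if $\omega$ is exact, although $f$ need not be.}
\medskip

Our purpose is to give a simpler proof of it.

\subsection{Summary of the results}

\subsubsection{Scattering maps}
Theorem~\ref{thm:main} below contains Theorems~3.3 and 3.1(A) of \cite{GLS25}.
For $\eta=1$ the result goes back to \cite{DLS08}. See also
\cite[Section~5]{GT14}, which treats cylinders with a larger spectral gap, and
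the result of Marco recorded in \cite[Section~2.2]{Sab13}, which identifies the
strong stable leaves with the characteristic leaves of $W^s_\Lambda$.

There are seven proofs in \cite{GLS25} that $S$ is symplectic. Three of them
require stronger conditions on the rates and a bound on the derivative of
$\omega$. The other four go from $y$ to $\Omega_+(y)$ inside a strong stable
leaf. They depend on bounds for $Df^n$ on the tangent spaces of the leaves and
of $W^s_\Lambda$ away from $\Lambda$ \cite[Lemma~B.3]{GLS25}, and those bounds
use the uniform regularity of these manifolds. Exactness takes a second
argument. The symplecticity of $\Gamma$ takes a third, based on a quantitative
inclination lemma \cite[Lemma~C.1]{GLS25}.

The earlier argument closest to ours is that of \cite{DLS08}, adapted in
\cite[Section~8.2.2]{GLS25}. We take from it the idea of applying Stokes'
theorem and bounding the area of an iterated strip by its width times its
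length. The change is that the strip need not lie in $W^s_\Lambda$, and need
not be the same for all $n$, because $\omega$ is closed on the whole manifold.
We iterate a curve and its projection $n$ times, and only then join them by
geodesics.

\begin{itemize}
\item The width of this strip is controlled by the convergence of orbits that
defines $\Omega_+$. The geometry of the leaves does not enter.
\item Its length is controlled by the same convergence, through a maximum
principle for the distance between two orbits. No uniform regularity of
$W^s_\Lambda$ is used.
\item Stokes' theorem over a disk gives symplecticity, and over a circle it
gives exactness. The symplecticity of $\Gamma$ is then immediate.
\end{itemize}

\subsubsection{Pairing rules}
The remaining part of \cite[Theorem~3.1]{GLS25} asserts that $\Lambda$ is
symplectic exactly when its optimal rates obey two pairing rules. One of the
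two implications fails as stated there, see Example~\ref{ex:pairing}. We prove
the other one, and we prove the failing one under the additional hypothesis
that $\omega$ is uniformly non-degenerate along $\Lambda$
(Theorem~\ref{thm:pairing}). The results on scattering maps do not depend on
this.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:main} states the
results, and Section~\ref{sec:example} contains the example.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:lemmas}
and~\ref{sec:proofmain}, and Theorem~\ref{thm:pairing} in
Section~\ref{sec:proofpairing}. No lemma of \cite{GLS25} is used.

\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{GLS25}, and we keep the labels of its hypotheses.
The letter $C$ denotes positive constants that do not depend on the number of
iterates.

\subsection{A standing assumption on the manifold}
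Let $M$ be a connected Riemannian manifold, possibly non-compact, with
distance $d$.
\begin{itemize}
\item[\textbf{(U1)}] The balls of some fixed radius are domains of charts.
The charts, their inverses and the metric have uniformly bounded derivatives
up to a sufficiently high order.
\end{itemize}
We use two standard consequences (see \cite[Chapter~2]{Eld13}). First, near the
center of a chart, Riemannian and Euclidean norms and distances are comparable,
with uniform constants. Second, there is $\rho_0>0$ such that points $p,q$ with
$d(p,q)<\rho_0$ are joined by a unique shortest geodesic $\gamma(t;p,q)$,
$0\le t\le1$. It is $C^1$ in $(t,p,q)$, and
\begin{equation}\label{eq:geodesic}
\|\partial_t\gamma\|=d(p,q),\qquad
\|\partial_p\gamma\|+\|\partial_q\gamma\|\le C .
\end{equation}
In $\R^k\times\T^l$, $\gamma$ is linear interpolation.

\subsection{Normally hyperbolic invariant manifolds}
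Let $f$ be a $C^2$ diffeomorphism of $M$, and let $\Lambda=f(\Lambda)$ be a
connected $C^1$ submanifold of positive dimension, without boundary. It is a
NHIM if there is a $Df$-invariant splitting
$T_xM=T_x\Lambda\oplus E^s_x\oplus E^u_x$, $x\in\Lambda$, such that for all
$n\ge0$, uniformly on $\Lambda$,
\begin{equation}\label{H}\tag{\textbf{H}}
\begin{aligned}
\|Df^n|_{T\Lambda}\|&\le C\mu_+^n, &\qquad \|Df^{-n}|_{T\Lambda}\|&\le C\mu_-^n,\\
\|Df^n|_{E^s}\|&\le C\lambda_+^n, &\qquad \|Df^{-n}|_{E^u}\|&\le C\lambda_-^n,
\end{aligned}
\end{equation}
where the rates satisfy
\begin{equation}\label{R}\tag{\textbf{R}}
0<\lambda_\pm<1,\qquad \lambda_+\mu_-<1,\qquad \lambda_-\mu_+<1 .
\end{equation}
As in \cite{GLS25}, we take $\mu_\pm\ge1$. The \emph{optimal rates}
$\lambda_\pm^*,\mu_\pm^*$ are the infima of all positive numbers for which the
corresponding bound in \eqref{H} holds with some $C$.

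Write $\OO_\rho=\{y: d(y,\Lambda)<\rho\}$. We assume, for some $\rho>0$:
\begin{itemize}
\item[\textbf{(U3)}] The first and second derivatives of $f$ and $f^{-1}$ are
bounded in $\OO_\rho$.\footnote{In \cite{GLS25} the bound on $f^{-1}$ is imposed
on $f(\OO_\rho)$. This set contains some $\OO_{\rho'}$: the preimage of a short
geodesic issuing from $\Lambda$ has bounded speed while it stays in $\OO_\rho$,
so it cannot leave.}
\end{itemize}

The next standard fact is often made part of the definition of a NHIM.

\begin{lem}\label{lem:proj}
The projections onto $T\Lambda$, $E^s$, $E^u$ are bounded uniformly on
$\Lambda$. In particular, $\|Df^n|_{E^s\oplus T\Lambda}\|\le C\mu_+^n$ for
$n\ge0$.
\end{lem}

\begin{proof}
Let $E,F$ be bundles with $\|Df^ne\|\le Ca^n\|e\|$ on $E$ and
$\|Df^nw\|\ge C^{-1}b^n\|w\|$ on $F$, where $a<b$. Fix $m$ with
$C^{-1}b^m\ge2Ca^m$. For $v=e+w$ we get
\[
\|Df^mv\|\ge 2Ca^m\|w\|-Ca^m(\|v\|+\|w\|)=Ca^m(\|w\|-\|v\|).
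\]
Since $Df^m$ is bounded on $\Lambda$, so is the projection $v\mapsto w$. Apply
this first to $(E^s,T\Lambda)$ with $(a,b)=(\lambda_+,1/\mu_-)$, and then to
$(E^s\oplus T\Lambda,E^u)$ with $(a,b)=(\mu_+,1/\lambda_-)$.
\end{proof}

\subsection{The wave maps and the scattering map}
The stable manifold $W^s_\Lambda$ is the disjoint union of the strong stable
leaves $W^s_x$, $x\in\Lambda$. The leaf $W^s_x$ consists of the points whose
forward orbit approaches that of $x$ at the rate $\lambda_+$
\cite{Fen74,HPS77}. The \emph{wave map} $\Omega_+:W^s_\Lambda\to\Lambda$ sends
$W^s_x$ to $x$. Reversing time defines $\Omega_-:W^u_\Lambda\to\Lambda$. All that
we need about these objects is the following.
\begin{itemize}
\item[\textbf{(W)}] The manifolds $W^{s}_\Lambda$, $W^{u}_\Lambda$ and the maps
$\Omega_\pm$ are $C^1$. For $y$ in a compact subset of $W^s_\Lambda$
(upper signs) or of $W^u_\Lambda$ (lower signs),
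\[
d\big(f^{\pm n}(y),f^{\pm n}(\Omega_\pm (y))\big)\le C\lambda_\pm^n,
\qquad n\ge0,
\]
where $C$ may depend on the compact set.
\end{itemize}
The regularity in \textbf{(W)} is part of the hypotheses \textbf{(H1)--(H4)} of
\cite{GLS25}. The inequality is the one that defines the local leaves, and a
compact subset of $W^s_\Lambda$ enters the local stable manifold after finitely
many iterates. Some references give it with $\lambda_\pm+\varepsilon$ in place
of $\lambda_\pm$. This makes no difference, since our conditions on the rates
are strict inequalities and $\lambda_\pm$ can be enlarged slightly. The
manifolds $W^{s,u}_\Lambda$ may be local or global. In the global case they are
immersed and carry their intrinsic topology.

A \emph{homoclinic channel} is a $C^1$ submanifold $\Gamma$ of both
$W^s_\Lambda$ and $W^u_\Lambda$ such that the restrictions
$\Omega^\Gamma_\pm=\Omega_\pm|_\Gamma$ are diffeomorphisms onto open subsets of
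$\Lambda$. The transversality conditions in \cite{GLS25} serve to ensure this.
The \emph{scattering map} is
\[
S=\Omega_+^\Gamma\circ(\Omega_-^\Gamma)^{-1}:\ \Omega_-(\Gamma)\to\Omega_+(\Gamma).
\]

\section{Main results on NHIMs and scattering maps}\label{sec:main}

\subsection{Standing assumptions}\label{sec:standing}
\begin{itemize}
\item[(i)] $M$ satisfies \textbf{(U1)} and carries a symplectic form $\omega$.
\item[(ii)] $f^*\omega=\eta\,\omega$ for a constant $\eta>0$.
\item[(iii)] $\Lambda$ is a NHIM for $f$, and \textbf{(U3)} and \textbf{(W)} hold.
\item[(iv)] $\Gamma$ is a homoclinic channel.
\item[(v)] $\omega$ is bounded in $\OO_\rho$.
\end{itemize}
These are implied by the assumptions of \cite[Section~3.1]{GLS25}. They are
unchanged if we replace $f$ by $f^{-1}$ and $\eta$ by $1/\eta$, and exchange $+$
with $-$ and $s$ with $u$. We refer to this as \emph{time reversal}.

\subsection{Symplectic properties of scattering maps}

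\begin{thm}\label{thm:main}
In the setting of Section~\ref{sec:standing}, suppose that
\begin{equation}\label{S}\tag{\textbf{S}}
\mu_+\lambda_+\eta^{-1}<1,\qquad \mu_-\lambda_-\eta<1 .
\end{equation}
Then the following hold.
\begin{description}
\item[(A) Symplecticity of the NHIM and of the channel]
The manifolds $\Lambda$ and $\Gamma$ are symplectic, and $f|_\Lambda$ is
conformally symplectic with factor $\eta$.

\item[(B) Symplecticity of the scattering map]
We have
\begin{equation}\label{eq:B}
\Omega_+^*(\omega|_\Lambda)=\omega|_{W^s_\Lambda},\qquad
\Omega_-^*(\omega|_\Lambda)=\omega|_{W^u_\Lambda}.
\end{equation}
The maps $\Omega_\pm^\Gamma$ and $S$ are symplectic.

\item[(C) Exactness of the scattering map]
If $\omega=d\alpha$, there are $C^1$ functions $P^+$ on $W^s_\Lambda$ and $P^-$
on $W^u_\Lambda$ such that
\begin{equation}\label{eq:C}
\Omega_+^*(\alpha|_\Lambda)-\alpha|_{W^s_\Lambda}=dP^+,\qquad
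\Omega_-^*(\alpha|_\Lambda)-\alpha|_{W^u_\Lambda}=dP^-.
\end{equation}
On the domain of $S$,
\[
S^*(\alpha|_\Lambda)=\alpha|_\Lambda+dP^S,\qquad
P^S=(P^+-P^-)\circ(\Omega_-^\Gamma)^{-1}.
\]
\end{description}
\end{thm}

In part (C), the form $\alpha$ may be unbounded and $f$ need not be exact.

\subsection{Pairing rules}
We call $\omega$ \emph{uniformly non-degenerate along $\Lambda$} if
\begin{equation}\label{eq:nondeg}
\|v\|\le C\sup\{|\omega(v,w)|: w\in T_xM,\ \|w\|=1\}
\quad\text{for all } x\in\Lambda,\ v\in T_xM.
\end{equation}

\begin{thm}\label{thm:pairing}
In the setting of Section~\ref{sec:standing}, consider the relations
\begin{equation}\label{P}\tag{\textbf{P}}
\lambda_+^*=\eta\,\lambda_-^*,\qquad \mu_+^*=\eta\,\mu_-^* .
\end{equation}
\begin{description}
\item[(A) Sufficiency] If \eqref{P} holds, then $\Lambda$ is symplectic.
\item[(B) Necessity] If $\Lambda$ is symplectic and \eqref{eq:nondeg} holds,
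then \eqref{P} holds.
\end{description}
\end{thm}

\section{A symplectic NHIM without pairing rules}\label{sec:example}

Part (B) of Theorem~\ref{thm:pairing} is stated in \cite[Theorem~3.1(B)]{GLS25}
without \eqref{eq:nondeg}. The argument given there passes from lower bounds
whose constants depend on the point to a bound on a uniform rate. The following
example shows that this step needs an extra hypothesis.

\begin{ex}\label{ex:pairing}
Let $M=\R\times\T\times\T^2$, with the flat metric and coordinates
$(I,\theta,z)$. Put $a(I)=1+\log(1+e^I)$, let $g_t$ be the flow of
$\dot I=a(I)$, and define
\[
\omega=\frac{dI\wedge d\theta}{a(I)}+dz_1\wedge dz_2,\qquad
f(I,\theta,z)=(g_1(I),\theta,Az),\qquad
A=\begin{pmatrix}5&3\\3&2\end{pmatrix}.
\]
The flow preserves $dI/a(I)$, so $f^*\omega=\omega$ and $\eta=1$. All derivatives
of $a$ are bounded and $a\ge1$. Hence $\omega$ is bounded, and so are all
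derivatives of $\omega$, $f$ and $f^{-1}$.

The cylinder $\Lambda=\{z=0\}$ is invariant and symplectic. We have
\[
g_n'(I)=\exp\int_0^na'(g_t(I))\,dt,
\]
where $0<a'<1$, $a'(I)\to1$ as $I\to+\infty$, and $g_t(I)\ge I$. Thus $g_n'\ge1$
and $\sup g_n'=e^n$. Taking the $\theta$-direction into account,
\[
\mu_+^*=e,\qquad\mu_-^*=1,\qquad
\lambda_\pm^*=\tfrac12(7-3\sqrt5)<\tfrac16 .
\]
So $\Lambda$ is a NHIM. Its invariant manifolds and their foliations are flat
products, and $\Gamma=\{z=z_0\}$ is a homoclinic channel for any point $z_0$
homoclinic to $0$ under $A$. All the standing assumptions of \cite{GLS25} hold,
but $\mu_+^*\neq\eta\,\mu_-^*$.
\end{ex}

\section{Length and area lemmas}\label{sec:lemmas}

In this section we assume \eqref{S} and work with the stable manifold. By
\eqref{R} and \eqref{S}, we can fix a number $\kappa$ with
\begin{equation}\label{eq:kappa}
\mu_+<\kappa<\min\{1/\lambda_-,\ \eta/\lambda_+\}.
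\end{equation}

\subsection{A basic inequality}
The first lemma expresses that $\kappa$ lies in a gap of the rates. Inequalities
of this kind are classical in hyperbolic theory; compare the quasi-Anosov
condition of \cite{Man77}.

\begin{lem}\label{lem:three}
There are $N\ge1$ and $\delta>0$ such that, if $d(p,\Lambda)<\delta$ and
$d(p,q)<\delta$, then
\[
3\,d(p,q)\le\kappa^{N}d(f^{-N}p,f^{-N}q)+\kappa^{-N}d(f^Np,f^Nq).
\]
\end{lem}

\begin{proof}
Let $x\in\Lambda$ and $v\in T_xM$. The projection $\pi$ onto $E^u$ commutes with
$Df$, so $v=Df^N(\mathrm{Id}-\pi)Df^{-N}v+Df^{-N}\pi\,Df^Nv$. By \eqref{H} and
Lemma~\ref{lem:proj},
\[
\|v\|\le C\mu_+^N\|Df^{-N}v\|+C\lambda_-^N\|Df^Nv\|.
\]
Let $p,q$ be within $2\delta$ of $x$, and use the charts centered at $x$ and
$f^{\pm N}x$. By \textbf{(U3)} and the mean value theorem, if $\delta$ is small
in terms of $N$, then $f^{\pm N}p-f^{\pm N}q$ differs from $Df^{\pm N}(x)(p-q)$
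by at most $C_N\delta|p-q|$. Taking $v=p-q$, we obtain
\[
d(p,q)\le C'\mu_+^N\,d(f^{-N}p,f^{-N}q)+C'\lambda_-^N\,d(f^Np,f^Nq)
+C_N'\,\delta\,d(p,q).
\]
No constant depends on $x$, and $C'$ does not depend on $N$. By
\eqref{eq:kappa} we can choose $N$ with $6C'\mu_+^N\le\kappa^N$ and
$6C'\lambda_-^N\le\kappa^{-N}$. Then choose $\delta$ with $C_N'\delta\le\frac12$.
\end{proof}

\subsection{The length of an iterated curve}

\begin{lem}\label{lem:length}
For every $C^1$ curve $c:[0,1]\to W^s_\Lambda$ there is $C$ such that
$\|(f^n\circ c)'(s)\|\le C\kappa^n$ for all $s$ and all $n\ge0$.
\end{lem}

\begin{proof}
The curve $b=\Omega_+\circ c$ is $C^1$ and lies in $\Lambda$. By \eqref{H} and
\textbf{(W)}, there is $C_0$ such that $f^n\circ b$ has speed at most
$C_0\mu_+^n$ and $d(f^nc(s),f^nb(s))\le C_0\lambda_+^n$ for all $s$. Fix
$n_0\ge N$ with $4C_0\lambda_+^{n_0}<\delta$.

Given $s$ and $s'$, put $h=|s-s'|$, $d_n=d(f^nc(s),f^nc(s'))$ and
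$a_n=\kappa^{-n}d_n$. The triangle inequality gives
\begin{equation}\label{eq:apriori}
d_n\le C_0\mu_+^nh+2C_0\lambda_+^n ,
\end{equation}
so $a=\sup_{n\ge0}a_n$ is finite. There are three cases.
\begin{itemize}
\item If $n<n_0$, then $a_n\le C_1h$, where $C_1$ bounds the speeds of the
finitely many curves $f^n\circ c$ involved.
\item If $n\ge n_0$ and $d_n\ge\delta$, the last term of \eqref{eq:apriori} is at
most $d_n/2$. Hence $a_n\le2C_0h$.
\item If $n\ge n_0$ and $d_n<\delta$, Lemma~\ref{lem:three} gives
$a_n\le\frac13(a_{n-N}+a_{n+N})\le\frac23a$.
\end{itemize}
Therefore $a\le\max\{C_1h,\,2C_0h,\,\frac23a\}$, which forces $a\le Ch$ with
$C=\max\{C_1,2C_0\}$. Thus $f^n\circ c$ is Lipschitz with constant $C\kappa^n$.
\end{proof}

\subsection{Strips of small symplectic area}
Let $K\subset W^s_\Lambda$ be compact. By \textbf{(W)}, for all large $n$ the
formula
\[
H_n(t,y)=f^{-n}\Big(\gamma\big(t;\,f^n(\Omega_+y),\,f^n(y)\big)\Big),
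\qquad 0\le t\le1,
\]
defines a $C^1$ map into $M$ for $y\in W^s_\Lambda$ near $K$. It satisfies
$H_n(0,y)=\Omega_+(y)$ and $H_n(1,y)=y$.

\begin{lem}[Area Lemma]\label{lem:area}
Let $c:[0,1]\to K$ be a $C^1$ curve and $\Sigma_n(t,s)=H_n(t,c(s))$. Then
$\int_{\Sigma_n}\omega\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
The strip $\sigma_n=f^n\circ\Sigma_n$ consists of the geodesics from
$f^n(\Omega_+c(s))$ to $f^n(c(s))$. By \eqref{eq:geodesic} and \textbf{(W)},
$\|\partial_t\sigma_n\|\le C\lambda_+^n$. In particular, $\sigma_n$ lies in
$\OO_\rho$ for large $n$. By \eqref{eq:geodesic}, \eqref{H} and
Lemma~\ref{lem:length}, $\|\partial_s\sigma_n\|\le C\kappa^n$. Since $\omega$ is
bounded in $\OO_\rho$,
\[
\Big|\int_{\Sigma_n}\omega\Big|=\eta^{-n}\Big|\int_{\sigma_n}\omega\Big|
\le C\Big(\frac{\lambda_+\kappa}{\eta}\Big)^n,
\]
and this tends to zero by \eqref{eq:kappa}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

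We prove (B) first, since the claim on $\Gamma$ in (A) follows from it. Stokes'
theorem will be applied to $C^1$ maps, for which it holds by smooth
approximation.

\subsection{Proof of part (B) on symplecticity of the scattering map}
Let $u:D\to W^s_\Lambda$ be a $C^1$ map of the closed disk. Take $K=u(D)$, and
let $c$ be the boundary curve of $u$. Since $d\omega=0$, Stokes' theorem for the
map $(t,z)\mapsto H_n(t,u(z))$ on $[0,1]\times D$ gives
\[
\int_u\omega-\int_{\Omega_+\circ u}\omega=\int_{\Sigma_n}\omega .
\]
The left side does not depend on $n$, so it vanishes by Lemma~\ref{lem:area}.
The continuous forms $\omega|_{W^s_\Lambda}$ and $\Omega_+^*(\omega|_\Lambda)$
thus have the same integral over every disk, and are equal. Time reversal gives
the other identity in \eqref{eq:B}. Restricting both identities to $\Gamma$,
\begin{equation}\label{eq:onGamma}
(\Omega_+^\Gamma)^*(\omega|_\Lambda)=\omega|_\Gamma
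=(\Omega_-^\Gamma)^*(\omega|_\Lambda),
\end{equation}
and hence $S^*(\omega|_\Lambda)=\omega|_\Lambda$.

\subsection{Proof of part (C) on exactness}
Let $c$ be a closed $C^1$ curve in $W^s_\Lambda$, and let $K$ be its image.
Stokes' theorem on the cylinder $\Sigma_n$ gives
\[
\oint_c\alpha-\oint_{\Omega_+\circ c}\alpha=\int_{\Sigma_n}\omega ,
\]
and again the left side vanishes by Lemma~\ref{lem:area}. Piecewise $C^1$ loops
are covered too, as they can be reparametrized to be $C^1$. So the continuous
form $\Omega_+^*(\alpha|_\Lambda)-\alpha|_{W^s_\Lambda}$ has no periods, and is
the differential of a $C^1$ function $P^+$. Time reversal gives $P^-$.
Subtracting the two identities \eqref{eq:C} on $\Gamma$,
\[
(\Omega_+^\Gamma)^*(\alpha|_\Lambda)-(\Omega_-^\Gamma)^*(\alpha|_\Lambda)
=d\big((P^+-P^-)|_\Gamma\big).
\]
Pulling back by $(\Omega_-^\Gamma)^{-1}$ gives the formula for $S$.

\subsection{Proof of part (A) on the NHIM and the channel}\label{sec:proofA}
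For $\Lambda$ we repeat the usual computation \cite{DLS08,GLS25}. If
$v\in T_x\Lambda$ and $w\in E^s_x$, then
\[
|\omega(v,w)|=\eta^{-n}|\omega(Df^nv,Df^nw)|
\le C(\mu_+\lambda_+\eta^{-1})^n\|v\|\,\|w\|\longrightarrow0 .
\]
By time reversal, $T_x\Lambda$ is also $\omega$-orthogonal to $E^u_x$. A vector
in the kernel of $\omega|_\Lambda$ is therefore in the kernel of $\omega$, and is
zero. So $\Lambda$ is symplectic, and $f^*\omega=\eta\,\omega$ restricts to it.

By \eqref{eq:onGamma}, $\omega|_\Gamma$ is the pullback of $\omega|_\Lambda$ by a
diffeomorphism onto an open set. So $\Gamma$ is symplectic. \qed

\begin{rem}
Each leaf $W^s_x$ is a fiber of $\Omega_+$. Hence \eqref{eq:B} shows that
$\omega(v,w)=0$ when $v$ is tangent to a leaf and $w$ is tangent to
$W^s_\Lambda$. This statement \cite[Lemma~6.8]{GLS25} is the input of most
earlier proofs. Here it is a consequence.
\end{rem}

\begin{rem}
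The left sides of \eqref{eq:C} restrict to zero on $\Lambda$, so we can
normalize $P^\pm|_\Lambda=0$. Integrating \eqref{eq:C} along a path in the leaf
from $y$ to $\Omega_\pm(y)$ shows that $P^\pm(y)$ is the integral of $\alpha$
over that path. These are the primitives used in \cite{GLS25}. If
$f^*\alpha=\eta\alpha+dP^f$, then pulling \eqref{eq:C} back by $f$ gives
\[
P^\pm\circ f-\eta P^\pm=P^f\circ\Omega_\pm-P^f ,
\]
because both sides have the same differential and vanish on $\Lambda$. Iterating
this identity expresses $P^\pm$ as a finite sum and a remainder, as in
\cite[Section~9]{GLS25}.
\end{rem}

\begin{rem}
The non-degeneracy of $\omega$ was used only in Section~\ref{sec:proofA}.
Suppose that $\omega$ is merely closed, and that $\eta$ is a function with
$0<\eta_-\le\eta\le\eta_+$. Replacing $\eta$ by $\eta_-$ in \eqref{eq:kappa},
the estimate in Lemma~\ref{lem:area} holds with $\eta_-^{-n}$ in place of
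$\eta^{-n}$. So \eqref{eq:B} and \eqref{eq:C} remain valid if
$\mu_+\lambda_+<\eta_-$ and $\mu_-\lambda_-\eta_+<1$. This gives the
presymplectic statements \cite[Theorem~3.9(B),(C)]{GLS25}.
\end{rem}

\section{Proof of Theorem~\ref{thm:pairing}}\label{sec:proofpairing}

In this section $\lambda_\pm,\mu_\pm$ are arbitrary rates slightly larger than
the optimal ones. They satisfy \eqref{H} and \eqref{R}.

\subsection{Proof of part (A) on sufficiency}
By \eqref{P} and \eqref{R},
\[
\mu_+^*\lambda_+^*\eta^{-1}=\mu_-^*\lambda_+^*<1,\qquad
\mu_-^*\lambda_-^*\eta=\mu_+^*\lambda_-^*<1 .
\]
So \eqref{S} holds for rates close to the optimal ones, and the computation in
Section~\ref{sec:proofA} shows that $\Lambda$ is symplectic.

\subsection{Proof of part (B) on necessity}
We use the duality behind the pairing of Lyapunov exponents \cite{WL98}; see also
\cite[Remark~7.1]{GLS25}. Let $E$ be one of the three bundles, with
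$\|Df^{-n}|_E\|\le C\nu^n$ for $n\ge0$. Let $v\in T_xM$ be $\omega$-orthogonal to
the other two. Then so is $Df^nv$, and \eqref{eq:nondeg} and
Lemma~\ref{lem:proj} give
\begin{equation}\label{eq:dual}
\|Df^nv\|\le C\sup_{w}|\omega(Df^nv,w)|
=C\eta^n\sup_w|\omega(v,Df^{-n}w)|\le C(\eta\nu)^n\|v\|,
\end{equation}
where $w$ ranges over the unit vectors of $E_{f^n(x)}$.

Let $F_x$ be the $\omega$-orthogonal of $E^s_x\oplus T_x\Lambda$, which has the
dimension of $E^u_x$. We claim that $F_x=E^s_x$. Take $v\in F_x$. By
\eqref{eq:dual} and Lemma~\ref{lem:proj}, the iterates of its components in
$T_x\Lambda$ and $E^u_x$ are $O((\eta\lambda_-)^n)$.

On the other hand, since $\Lambda$ is symplectic, every non-zero
$w\in T_x\Lambda$ has a unit vector $w'\in T_x\Lambda$ with
\[
0<|\omega(w,w')|\le C\eta^{-n}\mu_+^n\|Df^nw\|.
\]
So $\|Df^nw\|$ is at least a positive multiple of $(\eta/\mu_+)^n$. In
particular $\eta/\mu_+\le\mu_+<1/\lambda_-$, and non-zero vectors of $E^u_x$
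satisfy a lower bound of the same form. As $\eta\lambda_-<\eta/\mu_+$, both
components of $v$ vanish. Thus $F_x\subset E^s_x$ and $\dim E^u_x\le\dim E^s_x$.
Time reversal gives the opposite inequality, which proves the claim. It also
shows that $E^u_x$ is $\omega$-orthogonal to $T_x\Lambda$.

We can now apply \eqref{eq:dual} to $v\in E^s_x$ with $E=E^u$, and to
$v\in T_x\Lambda$ with $E=T\Lambda$. This gives $\lambda_+^*\le\eta\lambda_-$ and
$\mu_+^*\le\eta\mu_-$. Letting the rates decrease to the optimal ones, we get
$\lambda_+^*\le\eta\lambda_-^*$ and $\mu_+^*\le\eta\mu_-^*$. Time reversal gives
the opposite inequalities. \qed

\end{document}
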